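\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\Pr}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\Ex}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\vol}{\mathtt{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}{Definition}

\title{Almost Tight Bounds for Spreading Many Rumors\\ in Dynamic Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $k$ rumors must reach all $n$ nodes of a network, and that a message carries one rumor, without coding. In a connected static network, $\Oh(n+k)$ rounds suffice. Whether a near-linear bound holds in networks that are rewired in every round has been open, even for centralized algorithms. We prove that for such algorithms it does.

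Against an adaptive adversary who only has to keep the network connected, we give a deterministic online algorithm that finishes in $n+k-2+(n-1)\lceil\log_2\min\{n,k\}\rceil$ rounds, with each node pulling one rumor per round. A static path already requires $n+k-2$ rounds. The previous bounds were the trivial $\Oh(nk)$ for this adversary, $\widetilde{\Oh}((n+k)\sqrt n)$ for an oblivious adversary, and $\Oh((n+k)\log^2n)$ when all graphs are known in advance. In $\lambda$-edge-connected networks, $k/\lambda+\Oh(n\log n)$ rounds suffice.

The same forwarding rule applies to the asynchronous push-pull algorithm with random calls. In connected dynamic networks, where one rumor takes $\Theta(n^2)$ time in the worst case, it spreads $n$ rumors in $\Oh(n^2\log n)$ time. Under conductance at least $\phi\ge 1/n$, the worst-case spread time is $\widetilde\Theta((n+k)/\phi)$.

Finally, when each node must send the same rumor to all its neighbors, we give an online algorithm that takes $\Oh((n+k)\log^3(n+k))$ rounds against an oblivious adversary. For $k=n$, the best previous bound in this model was $\Oh(n^{3/2}\sqrt{\log n})$, even offline.
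\end{abstract}

\section{Introduction}\label{intro}

Rumor spreading algorithms deliver information to all nodes of a network through repeated calls between neighbors. They originate in the work of Demers et al.\ \cite{DGH87} on replicated databases. In the asynchronous version of Boyd et al.\ \cite{BGPS06}, each node calls a random neighbor whenever its Poisson clock of rate $1$ rings. Since links in mobile and peer-to-peer systems are short-lived, these algorithms have also been studied in \emph{dynamic evolving networks} $\G=\{G^{(t)}\}_{t=0}^\infty$, that is, sequences of graphs on a common set of $n$ nodes \cite{GSS14,PM20}. Pourmiri and Mans \cite{PM20} bounded the asynchronous spread time of one rumor in terms of conductance and of degree parameters that they call diligence and absolute diligence. They also showed that in connected networks which react to the set of informed nodes, the worst-case spread time is $\Theta(n^2)$.

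In most applications there are many rumors, and they compete for the same links. Suppose that there are $k$ rumors and that a message holds one of them. A \emph{forwarding algorithm} may store, copy and send rumors, but may not combine them. In a static network, pipelining spreads all rumors in $\Oh(n+k)$ synchronous rounds \cite{Top85}, so $n$ rumors cost about as much as one. In a dynamic network a pipeline may be destroyed in every round, and the obvious solution is to spread the rumors one after another. This takes $\Oh(nk)$ rounds \cite{KLO10}, or $\Oh(n^2k)$ time with asynchronous random calls.

Is this loss necessary? Dutta et al.\ \cite{DPRSV13} proved that, in the synchronous model, it essentially is if nodes must broadcast without knowing who will hear them. For nodes that know their neighbors, and for oblivious adversaries, the existence of a near-linear algorithm is the central question of \cite{DPRSV13,AALPR16}. It has remained open even for centralized online algorithms. We answer it positively for these algorithms.

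\subsection{Our Contribution}

Each rumor is initially known to at least one node, and the initial placement is otherwise arbitrary. An \emph{adaptive} adversary chooses $G^{(t)}$ after seeing the entire execution up to time $t$; in the synchronous model, this is the weakly adaptive adversary of \cite{DPRSV13}. An \emph{oblivious} adversary fixes all graphs in advance. Unless stated otherwise, our algorithms are \emph{centralized and online}: they see the current graph and which nodes know which rumors, but no future graph. Let
\[
R=R(n,k)=n+k-2+(n-1)\left\lceil\log_2\min\{n,k\}\right\rceil .
\]

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time forwarding algorithm that spreads $k$ rumors within $R$ rounds against every adaptive adversary whose graphs are connected. In each round, every node calls one neighbor and pulls at most one rumor from it.
\end{theorem}

The proof is short. Instead of following individual nodes or rumors, we follow the sets of nodes that collectively know the least for their size. For any two nodes $u$ and $w$, it turns out that $u$ has a single rumor that is new to \emph{all} the worst sets containing $w$ but not $u$. Connectivity then forces all the worst sets to improve at once.

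The rumor that $u$ should send to $w$ does not depend on the graph. If all edges may be used, the algorithm can therefore announce its choice for every pair before the adversary moves. Thus the nearly quadratic lower bound of \cite{DPRSV13} disappears once a message may depend on its recipient. The method also attains the best possible rate in better connected networks.

\begin{theorem}\label{thm:lambda}
Suppose that an adaptive adversary chooses $\lambda$-edge-connected graphs, and that each edge carries one rumor in each direction per round. Then a deterministic forwarding algorithm spreads $k$ rumors within $\lceil k/\lambda\rceil+(n-1)\lceil\log_2(\lambda n)\rceil$ rounds.
\end{theorem}

Next, we turn to the asynchronous model of \cite{PM20}. Here the calls are random, each call carries at most one rumor in each direction, and the algorithm only chooses these rumors. The smallest rate at which calls cross a cut of $G$ is
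\[
\gamma(G)=\min_{\emptyset\ne S\subsetneq V}\ \sum_{\{u,v\}\in E(S,\overline S)}\left(\frac1{d_u}+\frac1{d_v}\right).
\]
For connected $G$, this is at least the conductance $\Phi(G)$ and at least the absolute diligence $\overline\rho(G)$ (see Section \ref{sec:not}).

\begin{theorem}\label{thm:async}
There is a deterministic rule for choosing rumors with which the asynchronous algorithm satisfies the following, against every adaptive adversary.
\begin{enumerate}
\item[(i)] If all graphs are connected, then all $k$ rumors are spread by time $nR$ with probability at least $1-(2/\e)^R$.
\item[(ii)] For every $c>0$, with probability at least $1-n^{-c}$, all $k$ rumors are spread by the first time $t$, if there is one, such that
\[
\sum_{p=0}^{t-1}\gamma(G^{(p)})\ge 2(R+c)\ln n .
\]
\end{enumerate}
\end{theorem}

For $k=1$, part (i) is the $\Oh(n^2)$ bound of \cite{PM20}. For $k=n$, it is larger by only a factor of $\Oh(\log n)$. If all graphs have conductance at least $\phi$, part (ii) gives $\Oh((k+n\log 2k)\log n/\phi)$, however the degrees change. These bounds are almost tight.

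\begin{theorem}\label{thm:lower}
For every $1/n\le\phi\le1/12$, there are an initial placement and an adaptive adversary, all of whose graphs have conductance at least $\phi$, such that the asynchronous algorithm needs $\Omega((n+k)/\phi)$ time with probability at least $1/2$. This holds for every rule for choosing rumors.
\end{theorem}

Our last theorem concerns \emph{local broadcast}, where in each round every node sends one rumor to all its neighbors. The rule behind Theorem \ref{thm:main} does not apply here, and we use a different method.

\begin{theorem}\label{thm:broadcast}
For every constant $c>0$, there is a randomized polynomial-time local broadcast algorithm that spreads $k$ rumors in $\Oh((n+k)\log^3(n+k))$ rounds with probability at least $1-(n+k)^{-c}$, against every oblivious adversary whose graphs are connected.
\end{theorem}

In particular, every sequence of connected graphs admits a broadcast schedule of near-linear length.

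\begin{rem}
The use of global knowledge is a real restriction. We do not settle whether a distributed forwarding algorithm can achieve near-linear time in all connected dynamic networks. Corollary \ref{cor:dist} gives a distributed algorithm with long control messages that takes $k+\Oh(Dn\log n)$ rounds, where $D<n$ bounds the time needed for flooding.
\end{rem}

\subsection{Related works}

For one rumor, Giakkoupis, Sauerwald and Stauffer \cite{GSS14} analyzed synchronous push-pull in dynamic networks in terms of conductance and vertex expansion. Pourmiri and Mans \cite{PM20} treated the asynchronous case.

Kuhn, Lynch and Oshman \cite{KLO10} introduced the $k$-rumor problem in connected dynamic networks, where it is also called $k$-token dissemination or $k$-gossip. In their model, the adversary chooses the graph after the nodes have chosen what to broadcast. For $k\le n$, forwarding then requires $\Omega(nk/\log n)$ rounds, even for centralized algorithms \cite{DPRSV13}; see also \cite{HK12}. Network coding achieves $\Oh(n+k)$ rounds when rumors are long enough \cite{Hae11,HK11}.

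The closest works to ours are \cite{DPRSV13} and \cite{AALPR16}. Dutta et al.\ \cite{DPRSV13} gave a distributed near-linear algorithm against adaptive adversaries for well-mixed random initial placements. For arbitrary placements, they gave two offline algorithms, which know all graphs in advance. One takes $\Oh((n+k)\log^2n)$ rounds and sends different rumors on different edges. The other uses local broadcast and takes $\Oh(\min\{nk,n\sqrt{k\log n}\})$ rounds for $k\le n$. Augustine et al.\ \cite{AALPR16} gave a centralized online algorithm that takes $\min\{nk,\widetilde\Oh((n+k)\sqrt n)\}$ rounds against oblivious adversaries. They also proved that sending a random rumor which the recipient lacks can take $\widetilde\Omega(n^{3/2})$ rounds for $k=n$, so the choice of rumor matters. Ahmadi et al.\ \cite{AKKMP19} studied message complexity, and noted that no tight time bounds were known when different neighbors may receive different messages. For adaptive adversaries and arbitrary placements, we know of no earlier forwarding bound better than $\Oh(nk)$.

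In static networks, Edmonds' branching theorem \cite{Edm73} shows that forwarding achieves the minimum cut rate. Theorem \ref{thm:lambda} is an online, dynamic counterpart of this fact. Our uncrossing step follows Lov\'asz's proof of Edmonds' theorem \cite{Lov76}, and our potential is a weighted form of the surplus of a bipartite graph \cite{LP86}. Minimum cut rates also appear in Haeupler's analysis of coded gossip \cite{Hae11}. The proof of Theorem \ref{thm:broadcast} uses random intermediate holders and flows over time, as do \cite{DPRSV13,AALPR16}, and its tree decomposition is related to the spiders of Klein and Ravi \cite{KR95}.

\paragraph{Outline} Section \ref{sec:not} fixes notation and introduces the potential. Section \ref{sec:main} proves Theorems \ref{thm:main} and \ref{thm:lambda}. Sections \ref{sec:async} and \ref{sec:tight} prove Theorems \ref{thm:async} and \ref{thm:lower}, and Section \ref{sec:broadcast} proves Theorem \ref{thm:broadcast}.

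\section{Notations and Preliminaries}\label{sec:not}

All graphs are simple and have node set $V$, with $|V|=n\ge2$. We write $d_u$ for the degree of $u$, $E(S,\overline S)$ for the set of edges leaving $S$, and $\vol(S)=\sum_{u\in S}d_u$. The conductance and the absolute diligence \cite{PM20} of a connected graph $G=(V,E)$ are
\[
\Phi(G)=\min_{\emptyset\ne S\subsetneq V}\frac{|E(S,\overline S)|}{\min\{\vol(S),\vol(\overline S)\}},
\qquad
\overline\rho(G)=\min_{\{u,v\}\in E}\max\{1/d_u,1/d_v\}.
\]
Every edge of a cut contributes at least $\overline\rho(G)$ to the sum defining $\gamma(G)$. It also contributes at least $1/\min\{\vol(S),\vol(\overline S)\}$. Hence $\gamma(G)\ge\max\{\Phi(G),\overline\rho(G)\}$.

The graph $G^{(t)}$ is in force during $[t,t+1)$. In the synchronous models this interval is one round, and a node can only send rumors that it knew when the round began. In the asynchronous model, the nodes have independent Poisson clocks of rate $1$. When its clock rings, a node calls a uniformly random neighbor, if it has one, and the exchange is instantaneous. The notation $\widetilde\Oh,\widetilde\Omega,\widetilde\Theta$ hides polylogarithmic factors.

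Let $K_v$ be the set of rumors that $v$ currently knows. We call $(K_v)_{v\in V}$ the \emph{state}. For $Z\subseteq V$, let $K_Z=\bigcup_{v\in Z}K_v$, and let $m(Z)=k-|K_Z|$ be the number of rumors that no node of $Z$ knows. Then $m(V)=0$, and $m(Z)$ never increases with time. By considering each rumor separately, we see that $m$ is supermodular:
\begin{equation}\label{eq:super}
m(Y\cup Z)+m(Y\cap Z)\ge m(Y)+m(Z).
\end{equation}

\begin{definition}[Deficiency]
For positive integers $q$ and $\lambda$, let
\[
h_q(Z)=q\cdot m(Z)-\lambda\,(n-|Z|),
\qquad
H_q=\max_{\emptyset\ne Z\subseteq V}h_q(Z).
\]
A nonempty set $Z$ is \emph{critical} if $h_q(Z)=H_q$. We take $\lambda=1$, except in Lemma \ref{lem:double} and Subsection \ref{sec:lambda}.
\end{definition}

Since $h_q(V)=0$, the deficiency $H_q$ is a non-negative integer, and $V$ is not critical when $H_q>0$.

\begin{lem}\label{lem:double}
Suppose that $H_q=0$. Then $H_{2q}\le\lambda(n-1)$. If moreover $q\ge\lambda n$, then every node knows every rumor.
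\end{lem}
\begin{proof}
For nonempty $Z$, we have $h_{2q}(Z)=2h_q(Z)+\lambda(n-|Z|)\le\lambda(n-1)$. Also, $h_q(\{v\})\le0$ gives $m(\{v\})\le\lambda(n-1)/q$, which is less than $1$ when $q\ge\lambda n$.
\end{proof}

\section{The Spread Time of Many Rumors}\label{sec:main}

This section proves Theorems \ref{thm:main} and \ref{thm:lambda}. An ordered pair $(u,w)$ \emph{enters} $Z$ if $w\in Z$ and $u\notin Z$. The next lemma tells $u$ what to send to $w$.

\begin{lem}\label{lem:key}
Fix a state and a value of $q$.
\begin{enumerate}
\item[(i)] The union of two intersecting critical sets is critical.
\item[(ii)] If $(u,w)$ enters some critical set, then $u$ knows a rumor that lies outside $K_Z$ for every critical set $Z$ that $(u,w)$ enters. Such a rumor can be found in polynomial time.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Y$ and $Z$ be critical and $Y\cap Z\neq\emptyset$. By \eqref{eq:super}, $h_q(Y\cup Z)+h_q(Y\cap Z)\ge2H_q$. Both terms are at most $H_q$, so both equal $H_q$. This proves (i).

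Let $Z^*$ be the union of all critical sets that $(u,w)$ enters. They all contain $w$, so $Z^*$ is critical by (i), and $u\notin Z^*$. If $K_u\subseteq K_{Z^*}$, then
\[
h_q(Z^*\cup\{u\})=h_q(Z^*)+1>H_q,
\]
which is impossible. So $K_u\setminus K_{Z^*}$ is nonempty, and any of its rumors is as required.

For the running time, form the bipartite graph that joins each node to the rumors it knows. Give weight $1$ to nodes and weight $q$ to rumors. The heaviest independent set whose node part is $Z$ has weight $h_q(Z)+n$. Hence $h_q$ can be maximized by a minimum cut computation, also with prescribed nodes inside or outside $Z$. This yields $H_q$, and it lets us test for each $v$ whether some critical set contains $v$ and $w$ but not $u$, that is, whether $v\in Z^*$.
\end{proof}

\begin{definition}[The Forwarding Rule]\label{def:rule}
Start with $q=\lceil n/k\rceil$. Whenever $H_q=0$ and $q<n$, double $q$ immediately. If $H_q=0$ and $q\ge n$, stop. Otherwise, when $u$ may send a rumor to $w$, it sends the rumor given by Lemma \ref{lem:key}(ii), or nothing if $(u,w)$ enters no critical set.
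\end{definition}

By Lemma \ref{lem:double}, all rumors have been spread when the rule stops. Let $r(q)$ be the least integer $r\ge0$ with $2^rq\ge n$. We measure progress by the non-negative integer
\[
\Psi=H_q+(n-1)\,r(q).
\]
Sending rumors does not increase $\Psi$, and by Lemma \ref{lem:double} neither does doubling $q$. The rule stops exactly when $\Psi=0$. Initially, $H_q\le qk-1\le n+k-2$ and $n/q\le\min\{n,k\}$, so
\begin{equation}\label{eq:psi}
\Psi\le R.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:psi}, it suffices to decrease $\Psi$ in every round until the rule stops. Consider such a round, so that $H_q>0$. Let $Z_0$ be an inclusion-maximal critical set. As $Z_0\ne V$, the current graph has an edge $\{a,b\}$ with $a\in Z_0$ and $b\notin Z_0$. By Lemma \ref{lem:key}(i), every critical set containing $a$ is a subset of $Z_0$. So no critical set contains both $a$ and $b$.

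Take a spanning tree that contains $\{a,b\}$. Let $a$ and $b$ call each other, and let every other node call its tree neighbor in the direction of this edge. When $w$ calls $u$, it pulls the rumor that the rule assigns to $(u,w)$.

Let $Z$ be critical at the start of the round. If we start in $Z$ and follow the calls, we visit both $a$ and $b$, so at some point we leave $Z$. Thus some $w\in Z$ calls some $u\notin Z$, and $m(Z)$ decreases by Lemma \ref{lem:key}(ii). All other nonempty sets already have $h_q\le H_q-1$. Hence $H_q$ decreases, and so does $\Psi$.
\end{proof}

The rule also works when the algorithm has no control over the contacts. Consider any sequence of \emph{steps}. In each step, some set of ordered pairs $(u,w)$ is served by the rule, using the state before that step. An \emph{epoch} is a block of consecutive steps whose pairs together form a strongly connected digraph on $V$.

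\begin{lem}\label{lem:epoch}
However the steps are chosen, all rumors are spread by the end of any $R$ disjoint epochs.
\end{lem}
\begin{proof}
Suppose that the rule has not stopped when an epoch begins, and that $\Psi$ stays constant during the epoch. Then $q$ and $H_q>0$ stay constant. Let $Z$ be critical at the end of the epoch. Since $h_q(Z)$ never increases and is always at most $H_q$, it equals $H_q$ throughout the epoch. But $Z\ne V$, so some pair of the epoch enters $Z$, and $h_q(Z)$ decreases in that step. This contradiction shows that every epoch decreases $\Psi$. Now apply \eqref{eq:psi}.
\end{proof}

\begin{cor}\label{cor:dist}
Suppose that an adaptive adversary chooses connected graphs in which every flood reaches all nodes within $D$ rounds, and that $D$ is known. Suppose that nodes and rumors have names, that nodes know their current neighbors, and that each message may carry polynomially many names along with its one rumor. Then a deterministic distributed algorithm spreads $k$ rumors in $k+\Oh(Dn\log n)$ rounds.
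\end{cor}
\begin{proof}
The nodes first flood a description of the initial state. They split the rumors into $D+1$ groups of size at most $\lceil k/(D+1)\rceil$ and assign rounds to the groups cyclically. In a round of a group, the rule for that group is applied on every edge in both directions. Each node then floods the names of the rumors it received, so all nodes know the state of the group before its next round. Each round of a group is an epoch for that group. By Lemma \ref{lem:epoch}, $D+(D+1)\,R(n,\lceil k/(D+1)\rceil)$ rounds suffice.
\end{proof}

\subsection{$\lambda$-Edge-Connected Dynamic Networks}\label{sec:lambda}

Here $h_q$ and $H_q$ are defined with the edge connectivity $\lambda$. Some care is needed, because a rumor cannot be received and passed on in the same round.

\begin{lem}\label{lem:lambda}
Suppose that $H_q\le\lambda j$ at the start of a round, where $j\ge1$ is an integer, and that the current graph is $\lambda$-edge-connected. Then the rumors can be chosen so that $H_q\le\lambda(j-1)$ at the end of the round.
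\end{lem}
\begin{proof}
Let $K$, $m$ and $h_q$ refer to the start of the round. Replace each edge by two opposite arcs, and process the arcs one at a time. Let $K'$ and $m'$ take into account the rumors assigned so far, and let $\delta(Z)$ be the number of unprocessed arcs entering $Z$. We maintain
\begin{equation}\label{eq:inv}
g(Z):=q\cdot m'(Z)-\lambda(n-|Z|)-\delta(Z)\le\lambda(j-1)\qquad\text{for all }Z\ne\emptyset .
\end{equation}
This holds initially, since $g(V)=0$ and $\delta(Z)\ge\lambda$ for all other nonempty $Z$. Once all arcs are processed, it is the claim.

Consider the next arc $(u,w)$. Removing it raises $g$ by $1$ on the sets it enters. As $g$ is integer-valued, only those of these sets with equality in \eqref{eq:inv} are in danger. If there are none, the arc carries nothing. Otherwise let $Z^*$ be their union. The in-degree $\delta$ is submodular, so $g$ is supermodular, and $g(Z^*)=\lambda(j-1)$ as in Lemma \ref{lem:key}(i). If $K_u\subseteq K'_{Z^*}$, then $m'(Z^*)\le m(Z^*\cup\{u\})$. Since $\delta(Z^*)\ge1$, this gives
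\[
g(Z^*)\le h_q(Z^*\cup\{u\})-\lambda-1<\lambda(j-1),
\]
a contradiction. So we can assign to the arc a rumor of $K_u\setminus K'_{Z^*}$. This lowers $q\cdot m'$ by $q\ge1$ on every set in danger, and \eqref{eq:inv} is preserved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lambda}]
Initially $H_1\le k$, so Lemma \ref{lem:lambda} achieves $H_1=0$ in $\lceil k/\lambda\rceil$ rounds. By Lemmas \ref{lem:double} and \ref{lem:lambda}, $n-1$ further rounds lead from $H_q=0$ to $H_{2q}=0$. After $\lceil\log_2(\lambda n)\rceil$ doublings, all rumors are spread by Lemma \ref{lem:double}.
\end{proof}

\section{The Spread Time of the Asynchronous Algorithm}\label{sec:async}

By Lemma \ref{lem:epoch}, we only need to know how quickly random calls complete $R$ epochs.

\begin{proof}[Proof of Theorem \ref{thm:async}]
Treat a call between $u$ and $w$ as a step that serves $(u,w)$ and $(w,u)$ by the rule of Definition \ref{def:rule}. End an epoch as soon as its calls form a connected graph on $V$, and then begin the next. Let $\nu\in\{2,\ldots,n\}$ be the number of components of the graph formed by the calls of the current epoch. A \emph{merge} is a call between two different components. An epoch contains exactly one merge for each of the values $\nu=n,n-1,\ldots,2$.

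Let $\mu$ be the current rate of merges and $G$ the current graph. Calls cross the boundary of each component at rate at least $\gamma(G)$, and a merge crosses two boundaries. Hence
\begin{equation}\label{eq:rate1}
\mu\ge\nu\,\gamma(G)/2 .
\end{equation}
If $G$ is connected, then each component $C$ has a node with a neighbor outside $C$. This node has at most $|C|-1$ neighbors inside $C$, so it calls outside $C$ at rate at least $1/|C|$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:rate2}
\mu\ge\sum_C\frac1{|C|}\ge\frac{\nu^2}{n}.
\end{equation}

For part (i), let $a(\tau)=1/n$ and $b(\nu)=1/\nu^2$. For part (ii), let $a(\tau)=\gamma(G^{(\lfloor\tau\rfloor)})/2$ and $b(\nu)=1/\nu$. Define
\[
W_\tau=\exp\left(\int_0^\tau a(s)\,ds\right)\prod_{\text{merges in }[0,\tau]}\bigl(1-b(\nu)\bigr),
\]
where $\nu$ is taken just before each merge. The drift of $W_\tau$ is $(a(\tau)-\mu\, b(\nu))W_\tau$. By \eqref{eq:rate1} and \eqref{eq:rate2}, it is non-positive, whatever the adversary does. So $W$ is a non-negative supermartingale with $W_0=1$, and it ever reaches a value $z$ with probability at most $1/z$.

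If some node lacks a rumor at time $\tau$, then fewer than $R$ epochs are complete, by Lemma \ref{lem:epoch}. The product in $W_\tau$ is then at least $\bigl(\prod_{\nu=2}^n(1-b(\nu))\bigr)^R$.

In part (i), $\prod_{\nu=2}^n(1-\nu^{-2})\ge1/2$, so failure at time $nR$ implies $W_{nR}\ge(\e/2)^R$. In part (ii), $\prod_{\nu=2}^n(1-\nu^{-1})=1/n$, so failure at the stated time $t$ implies $W_t\ge n^{R+c}n^{-R}=n^c$. Both claims follow.
\end{proof}

\section{The Upper Bounds Are Almost Tight}\label{sec:tight}

For the synchronous models, static networks suffice. If all rumors start at one end of a path, the other end receives nothing in the first $n-2$ rounds and at most one rumor in each later round. So $n+k-2$ rounds are needed in Theorems \ref{thm:main} and \ref{thm:broadcast}. If all rumors start on one side of a cut with $\lambda$ edges, then $k/\lambda$ rounds are needed in Theorem \ref{thm:lambda}.

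For the asynchronous model we also use an adversary that moves newly informed nodes behind a bottleneck, as in the constructions of \cite{PM20}.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $b=\lceil2\phi n\rceil\le3\phi n\le n/4$, and place all rumors at a node $s$. For a set $S\ni s$ with $n/4\le|S|\le n/2$, let $G(S)$ consist of a star on $S$ with center $s$, a clique on $Q=V\setminus S$, and edges from $s$ to $b$ nodes of $Q$.

We first check that $\Phi(G(S))\ge\phi$. Every cut has a side $X$ with $j:=|X\cap Q|\le|Q|/2$, and it suffices to show that $|E(X,\overline X)|\ge\phi\,\vol(X)$. Note that $\vol(S)\le2n$.
\begin{itemize}
\item If $j\ge1$, the cut has at least $jn/4$ edges, and $\vol(X)\le jn+2n\le3jn$.
\item If $j=0$ and $s\in X$, the cut has at least $b\ge2\phi n$ edges, and $\vol(X)\le2n$.
\item If $j=0$ and $s\notin X$, the cut has exactly $\vol(X)$ edges.
\end{itemize}
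Calls between $S$ and $Q$ occur at rate at most $b(4/n+2/n)\le18\phi$. Fix $S_0\ni s$ with $|S_0|=\lceil n/4\rceil\le n/3$.

If $k\ge n$, the adversary always uses $G(S_0)$. Spreading all rumors requires $k$ calls across the cut. By Markov's inequality, these occur by time $k/(36\phi)$ with probability at most $1/2$.

If $k<n$, call a node informed if it knows some rumor. Let $S_t$ consist of $S_0$ and the nodes informed at time $t$. The adversary uses $G^{(t)}=G(S_t)$ as long as $|S_t|\le n/2$, and keeps the last graph afterwards. Condition on the history up to such a time $t$, and let $y(\tau)$ be the expected number of informed clique nodes at time $t+\tau$, for $0\le\tau\le1$. A clique node communicates with the other clique nodes at total rate at most $2$. Therefore $y(0)=0$ and $y'\le18\phi+2y$, which gives $y(1)\le9\phi(\e^2-1)<58\phi$. To exceed $n/2$, the size of $S_t$ must grow by more than $n/6$. By Markov's inequality, this happens within $\lfloor n/(700\phi)\rfloor$ steps with probability at most $1/2$.
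\end{proof}

\section{Local Broadcast in Dynamic Networks}\label{sec:broadcast}

This section proves Theorem \ref{thm:broadcast}. The algorithm delivers each rumor to random sets of doubling density. In each round it chooses paths from current holders to new ones. The rumor is carried by sparse particles, which advance one step with a small probability whenever they lie on a suitable path. Although the paths change in every round, a conservation argument shows that enough particles arrive. Since particles are sparse, all rumors can be handled simultaneously.

Let $C$ be a large constant depending on $c$, and set
\[
B=\lceil C\ln(n+k)\rceil,\qquad \beta=\frac1{8k},\qquad T=16B^2(2n+k),\qquad J=\lceil\log_2n\rceil .
\]
For each rumor $i$, fix a node $s_i$ that knows it initially. For $0\le j\le J$, let $A_{i,j}$ contain each node independently with probability $p_j=2^{j-J}$, and let $A_{i,-1}=\emptyset$. Note that $A_{i,J}=V$. The algorithm has stages $j=0,\ldots,J$ of $T$ rounds each. In stage $j$, the \emph{sources} of rumor $i$ are the nodes of $A_{i,j-1}\cup\{s_i\}$, and its \emph{targets} are the nodes of $A_{i,j}\setminus\{s_i\}$.

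\subsection{Choosing the Paths}

A \emph{fan} for a rumor consists of a node $r$, called the \emph{hub}, and the following paths of the current graph:
\begin{itemize}
\item a \emph{feed path} from a source to $r$, which may be the single node $r$;
\item zero or more \emph{delivery paths} from $r$ to targets other than $r$, any two of which share only $r$.
\end{itemize}
The feed path may overlap the delivery paths. A \emph{plan} is a set of node-disjoint fans. It \emph{serves} the targets at the ends of its delivery paths.

\begin{lem}\label{lem:plan}
A plan for each rumor and round can be chosen using only the current graph, the sets $A_{i,j}$ and fresh random bits, so that the following holds with probability at least $1-3nkT(J+1)\e^{-B/2}$. In every stage, every target of every rumor is served in at least $B(2n+k)$ rounds.
\end{lem}
\begin{proof}
Fix a rumor $i$ and a round of stage $j$, and let $\ell=B/p_j$. Take a spanning tree of the current graph, rooted at $s_i$. We cut it into pieces as follows, making all choices without looking at the random sets.

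While the root has at least $\ell$ proper descendants, take a deepest node $r$ with at least $\ell$ proper descendants. The subtree of each child of $r$ has at most $\ell$ nodes, so we can delete some of these subtrees with total size in $[\ell,2\ell)$. Call the set of deleted nodes a \emph{body} with \emph{top} $r$. At the end, the remaining nodes other than the root form a last body, with top $s_i$ and fewer than $\ell$ nodes. The bodies partition $V\setminus\{s_i\}$, and each body together with its top is a subtree.

For a top $r$, let $U_r$ consist of $r$ and all bodies with top $r$. Give $s_i$ level $0$. If another top $r$ lies in a body with top $r'$, then $r'$ is a proper ancestor of $r$, and we give $r$ the level of $r'$ plus one. Two distinct sets $U_r$ and $U_{r'}$ can intersect only if one top lies in a body of the other. So they are disjoint when their levels have the same parity.

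Since the adversary is oblivious, the bodies are independent of the random sets. A body contains at most $2B$ targets in expectation. By a Chernoff bound, it contains more than $4B$ with probability at most $\e^{-2B/3}$. The set $U_{s_i}$ contains the source $s_i$. Any other $U_r$ contains a body with at least $\ell$ nodes. This forces $\ell<n$ and hence $j\ge1$, so $U_r$ lacks a source with probability at most $\e^{-\ell p_{j-1}}=\e^{-B/2}$. Condition on random sets for which none of these events occurs, for any rumor and round.

Now choose a parity and a number $a\in\{1,\ldots,4B\}$ uniformly at random. For each top $r$ whose level has this parity, form a fan in $U_r$ with hub $r$. Its feed path is the tree path from a source in $U_r$. For each body with top $r$ that has at least $a$ targets, it has a delivery path, namely the tree path to the $a$-th target of this body. These fans form a plan.

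Each target is served with probability $1/(8B)$, independently in each round of its stage, and so $2B(2n+k)$ times in expectation. By a Chernoff bound, it is served less than half as often with probability at most $\e^{-B(2n+k)/4}$. A union bound completes the proof.
\end{proof}

\subsection{Moving the Particles}

For the analysis, fix a stage and condition on all its plans. They do not depend on the random choices made below.

Each \emph{particle} belongs to a rumor and sits at a node. It is either \emph{free} or \emph{addressed} to a target. There are no particles at the start of the stage. At the start of a round, a particle is \emph{ready} in the following three cases, which refer to the current plan of its rumor. Each case specifies a \emph{move}.
\begin{enumerate}
\item It is free and sits on a feed path, before the hub. It moves to the next node of the path.
\item It is free and sits at a hub. It is replaced by one particle for each delivery path of this hub. The new particle is addressed to the end of that path and sits at the node following the hub.
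\item It is addressed to $x$ and sits at an interior node of the delivery path to $x$. It moves to the next node of the path.
\end{enumerate}
A node that has at most $B$ ready particles, over all rumors, moves at most one of them, choosing each with probability exactly $1/B$. If a node has more than $B$, it \emph{overflows} and the algorithm fails. For the analysis we continue the process in that case, moving each ready particle of the node independently with probability $1/B$. At the end of the round, a new free particle is born at the first node of each feed path with probability $\beta$. The births and the choices of different nodes are independent.

Every move is carried out by one local broadcast of the particle's rumor. So if the sources know their rumors and no node overflows, the process is a valid schedule, and every particle sits at a node that knows its rumor.

\begin{lem}\label{lem:mean}
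Fix a rumor and one of its targets $x$. At the start of every round, the expected number of its free particles at any node is at most $\beta B$. So is the expected number of its particles addressed to $x$ at any node other than $x$. If $x$ is served in $L$ rounds, then at least $\beta(L-2nB)$ particles addressed to $x$ arrive at $x$, in expectation.
\end{lem}
\begin{proof}
Write the first two expectations at node $v$ as $\beta B-\varepsilon(v)$ and $\beta B-\varepsilon_x(v)$. Call $\varepsilon(v)$ for $v\in V$, and $\varepsilon_x(v)$ for $v\ne x$, the \emph{shortfalls}. Initially each equals $\beta B$, so their sum is less than $2n\beta B$.

Every ready particle moves with probability $1/B$. On a feed path $v_0,\ldots,v_f=r$, one round therefore changes the shortfalls to
\[
\varepsilon'(v_0)=\left(1-\frac1B\right)\varepsilon(v_0),
\qquad
\varepsilon'(v_l)=\left(1-\frac1B\right)\varepsilon(v_l)+\frac{\varepsilon(v_{l-1})}B\quad(1\le l\le f).
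\]
In other words, each node passes a $1/B$ fraction of its shortfall to the next node, and the hub gives up the amount $\varepsilon(r)/B$. If this fan does not serve $x$, that amount disappears.

If the fan serves $x$, the same recurrence continues along the delivery path to $x$, with $\varepsilon_x$ in place of $\varepsilon$. The hub passes $\varepsilon(r)/B$ to the next node, and each interior node passes on a $1/B$ fraction of its value $\varepsilon_x$. The amount $\sigma$ passed to $x$ disappears, and the expected number of arrivals at $x$ in this round is exactly $\beta-\sigma$.

No other shortfall changes. Hence the shortfalls stay non-negative, and the amounts $\sigma$ of the $L$ rounds sum to at most $2n\beta B$.
\end{proof}

Particles at the same node compete, so their trajectories are dependent. The next lemma shows that they still obey Chernoff-type bounds.

\begin{lem}\label{lem:conc}
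Fix a node $v$ and a time at which a round starts or ends. For each rumor, select at most one type of particle: either free, or addressed to one specified target. Let $X$ be the number of particles of the selected types at $v$ at that time. Then
\[
\Ex{\e^{X/32}}\le\e^{\Ex{X}/16}
\qquad\text{and}\qquad
\Pr{X=0}\le\e^{-\Ex{X}/16}.
\]
\end{lem}
\begin{proof}
We track all free particles, and the addressed particles of the selected types. Let $\omega$ range over the possible births, one for each rumor, round and feed path. At most one address is tracked for each rumor, so at any time at most one tracked particle descends from $\omega$. The \emph{status} of $\omega$ is the type and position of this particle, or else ``unborn'' or ``gone''.

Consider a round and condition on the history before it. Let $\xi_\omega$ indicate that $\omega$ is born or moves in this round. Its conditional mean $\pi_\omega\in\{0,\beta,1/B\}$ is at most $1/2$ and depends only on the round and the status of $\omega$. The next status is determined by these and by $\xi_\omega$. Therefore the conditional probability $g_\omega$ that $\omega$ is counted in $X$ depends only on the round and the status of $\omega$. Let $g_\omega^0$ and $g_\omega^1$ be its values after the round if $\xi_\omega=0$ and $\xi_\omega=1$, taking $g_\omega^1=g_\omega^0$ if $\pi_\omega=0$. Then
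\[
g_\omega=(1-\pi_\omega)g_\omega^0+\pi_\omega g_\omega^1 .
\]

The variables $\xi_\omega$ split into conditionally independent groups, in each of which at most one variable equals $1$. For any reals $z_\omega$, a group contributes the factor $1+\sum\pi_\omega(\e^{z_\omega}-1)$ to the expectation below. Hence
\begin{equation}\label{eq:mgf}
\Ex{\exp\Bigl(\sum_\omega z_\omega\xi_\omega\Bigr)\ \Big|\ \text{history}}\le\exp\Bigl(\sum_\omega\pi_\omega(\e^{z_\omega}-1)\Bigr).
\end{equation}

Let $\psi(g)=(\pm2g-g^2)/32$, for either sign. Put $\Delta_\omega=g_\omega^1-g_\omega^0$ and $z_\omega=\psi(g_\omega^1)-\psi(g_\omega^0)$. Then $|z_\omega|\le|\Delta_\omega|/8\le1$, so $\e^{z_\omega}-1\le z_\omega+z_\omega^2$. Since $\psi$ is quadratic,
\[
\psi(g_\omega^0)+\pi_\omega z_\omega
=\psi(g_\omega)-\frac{\pi_\omega(1-\pi_\omega)\Delta_\omega^2}{32}
\le\psi(g_\omega)-\pi_\omega z_\omega^2 .
\]
Thus $\psi(g_\omega^0)+\pi_\omega(\e^{z_\omega}-1)\le\psi(g_\omega)$. Together with \eqref{eq:mgf}, this shows that $\exp(\sum_\omega\psi(g_\omega))$ is a supermartingale.

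At the start of the stage, $\sum_\omega g_\omega=\Ex{X}$, so the supermartingale is at most $\e^{\pm\Ex{X}/16}$. At the time of counting, each $g_\omega$ is $0$ or $1$ and their sum is $X$. With the plus sign we get $\Ex{\e^{X/32}}\le\e^{\Ex{X}/16}$. With the minus sign we get $\Pr{X=0}\le\Ex{\e^{-3X/32}}\le\e^{-\Ex{X}/16}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:broadcast}]
Condition on plans that satisfy the conclusion of Lemma \ref{lem:plan}, and consider one stage.

Fix a node $v$ and a round. For each rumor, $v$ is an interior node of at most one delivery path. So a ready particle at $v$ is either free, or addressed to the one target that this path determines for its rumor. Count the particles of these two kinds at $v$ separately, over all rumors. By Lemma \ref{lem:mean}, each count has mean at most $k\beta B=B/8$. By Lemma \ref{lem:conc} and Markov's inequality, it exceeds $B/2$ with probability at most $\e^{B/128-B/64}=\e^{-B/128}$. So $v$ overflows in this round with probability at most $2\e^{-B/128}$.

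Next, fix a rumor and one of its targets $x$. A particle addressed to $x$ never moves after it reaches $x$. By Lemma \ref{lem:mean}, the expected number of such particles at $x$ at the end of the stage is at least
\[
\beta\bigl(B(2n+k)-2nB\bigr)=B/8 .
\]
By Lemma \ref{lem:conc}, there is none with probability at most $\e^{-B/128}$.

Summing over all stages and including the failure probability of Lemma \ref{lem:plan}, the total failure probability is $\Oh(B^2(n+k)^4)\,\e^{-B/128}$. This is at most $(n+k)^{-c}$ when $C$ is large enough. If no failure occurs, induction on $j$ shows that the schedule is valid and that all nodes of $A_{i,j}$ know rumor $i$ after stage $j$. Since $A_{i,J}=V$, all rumors are spread within $(J+1)T=\Oh((n+k)\log^3(n+k))$ rounds. Each round uses only the current graph and takes polynomial time.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKKMP19} M. Ahmadi, F. Kuhn, S. Kutten, A. R. Molla and G. Pandurangan. The communication cost of information spreading in dynamic networks. In \emph{ICDCS}, 2019. arXiv:1806.09847.

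\bibitem{AALPR16} J. Augustine, C. Avin, M. Liaee, G. Pandurangan and R. Rajaraman. Information spreading in dynamic networks under oblivious adversaries. In \emph{DISC}, 2016. arXiv:1607.05645.

\bibitem{BGPS06} S. Boyd, A. Ghosh, B. Prabhakar and D. Shah. Randomized gossip algorithms. \emph{IEEE Transactions on Information Theory}, 52(6), 2006.

\bibitem{DGH87} A. Demers et al. Epidemic algorithms for replicated database maintenance. In \emph{PODC}, 1987.

\bibitem{DPRSV13} C. Dutta, G. Pandurangan, R. Rajaraman, Z. Sun and E. Viola. On the complexity of information spreading in dynamic networks. In \emph{SODA}, 2013. See also arXiv:1409.7771.

\bibitem{Edm73} J. Edmonds. Edge-disjoint branchings. In \emph{Combinatorial Algorithms}, 1973.

\bibitem{GSS14} G. Giakkoupis, T. Sauerwald and A. Stauffer. Randomized rumor spreading in dynamic graphs. In \emph{ICALP}, 2014.

\bibitem{Hae11} B. Haeupler. Analyzing network coding gossip made easy. In \emph{STOC}, 2011.

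\bibitem{HK11} B. Haeupler and D. Karger. Faster information dissemination in dynamic networks via network coding. In \emph{PODC}, 2011. arXiv:1104.2527.

\bibitem{HK12} B. Haeupler and F. Kuhn. Lower bounds on information dissemination in dynamic networks. In \emph{DISC}, 2012. arXiv:1208.6051.

\bibitem{KR95} P. Klein and R. Ravi. A nearly best-possible approximation algorithm for node-weighted Steiner trees. \emph{Journal of Algorithms}, 19(1), 1995.

\bibitem{KLO10} F. Kuhn, N. Lynch and R. Oshman. Distributed computation in dynamic networks. In \emph{STOC}, 2010.

\bibitem{Lov76} L. Lov\'asz. On two minimax theorems in graph. \emph{Journal of Combinatorial Theory, Series B}, 21(2), 1976.

\bibitem{LP86} L. Lov\'asz and M. D. Plummer. \emph{Matching Theory}. North-Holland, 1986.

\bibitem{PM20} A. Pourmiri and B. Mans. Tight analysis of asynchronous rumor spreading in dynamic networks. In \emph{PODC}, 2020. arXiv:2005.07859.

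\bibitem{Top85} D. M. Topkis. Concurrent broadcast for information dissemination. \emph{IEEE Transactions on Software Engineering}, 11(10), 1985.

\end{thebibliography}

\end{document}
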